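\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Admissible levels and theta characteristics]{Admissible affine vertex algebras\\ and theta characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sheaves of coinvariants of simple affine vertex algebras at admissible level need not be vector bundles on moduli of smooth curves. For $\mathfrak{sp}_{2r}$ at each level $-\frac12,\frac12,\frac32,\dots$ and in each genus $g\geq 3$, they fail to be coherent along the theta-null divisor. At level $-\frac12$ we determine the conformal blocks on every smooth curve: they have a basis indexed by the theta characteristics without sections. In the other direction, for $\mathfrak{sl}_2$ at any admissible level we obtain vector bundles over the locus of curves whose canonical image lies on no quadric of rank three.
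\end{abstract}

\maketitle

\section*{Introduction}

A vertex operator algebra (VOA) $V$ and simple $V$-modules $W^1,\dots,W^n$ determine a quasi-coherent \textit{sheaf of coinvariants} $\VV_g(V;W^\bullet)$ on the moduli space of pointed curves $\MM_{g,n}$ \cite{FBZ,DGT1}. The duals of its fibers are the \textit{spaces of conformal blocks}. When all $W^i$ equal $V$, the sheaf is the pullback of a sheaf $\VV_g(V)$ on $\MM_g$. For the simple affine VOA $L_k(\fg)$ at a positive integral level, Tsuchiya--Ueno--Yamada \cite{TUY} proved that these sheaves are vector bundles. Damiolini--Gibney--Tarasca \cite{DGT2} extended this to rational $C_2$-cofinite VOAs.

The next case to consider is that of $L_k(\fg)$ at a non-integral \textit{admissible} level. These VOAs are not $C_2$-cofinite, but they have the weaker property of being quasi-lisse \cite{Ar,AK}. In genus zero, the sheaves defined by their ordinary modules are coherent by Damiolini--Gibney \cite{DG}, and are vector bundles on $\overline{\MM}_{0,n}$ by Alekseev--Liu \cite{AL}. Coinvariants of quasi-lisse VOAs in genus one are the subject of \cite{SYZ}. This leaves the question: \textit{do admissible affine VOAs give vector bundles on moduli of smooth curves in every genus?}

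The answer is negative. The obstruction lies on the \textit{theta-null divisor}, the locus of curves having an even theta characteristic with a non-zero section. This divisor is non-empty for all $g\geq 3$.

\begin{thm}\label{thm:failure}
Let $g\geq 3$, $r\geq 1$, and $m\geq 0$ be integers. The sheaf
\[
\VV_g\big(L_{m-\frac12}(\mathfrak{sp}_{2r})\big)
\]
is not of finite type on any open subset of $\MM_g$ meeting the theta-null divisor. In particular, it is not a vector bundle on $\MM_g$.
\end{thm}

All these levels are admissible. For $r=1$, they are exactly the admissible levels of $\mathfrak{sl}_2$ with denominator $2$. Thus $C_2$-cofiniteness cannot be replaced by the quasi-lisse condition in the coherence theorem of \cite{DGT2}, even over smooth curves.

For $m=0$ we compute the conformal blocks. Call a theta characteristic $\eta$ on a curve $C$ \textit{ineffective} if $H^0(C,\eta)=0$.

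\begin{thm}\label{thm:basis}
For every smooth projective curve $C$ and every $r\geq 1$, the space of conformal blocks of $L_{-\frac12}(\mathfrak{sp}_{2r})$ on $C$ has a basis $\{\phi_\eta\}$ indexed by the ineffective theta characteristics $\eta$ on $C$.
\end{thm}

The dimension is thus $2^{g-1}(2^g+1)$ for a general curve and $\binom{2g+1}{g}$ for a hyperelliptic curve. In genus three, it is $36$ for plane quartics and $35$ otherwise. Note that it \textit{drops} under specialization, which cannot happen for the fibers of a coherent sheaf. In particular, no Verlinde formula depending only on the genus can hold for these spaces. The dimension is instead the number of non-vanishing theta constants of the Jacobian of $C$.

Finally, we show that for $\mathfrak{sl}_2$ such a failure can only occur at curves which are special in the sense of Brill--Noether theory. Let $\MM_g^\circ\subseteq\MM_g$ be the locus of curves $C$ with no line bundle $L$ such that
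\begin{equation*}
h^0(C,L)\geq 2\qquad\mbox{and}\qquad h^0(C,\omega_C\otimes L^{-2})\geq 1,
\end{equation*}
and define $\MM^\circ_{g,n}$ by the same condition. This locus is open and dense, and is the whole moduli space for $g\leq 2$.

\begin{thm}\label{thm:petri}
Let $k$ be any admissible level for $\mathfrak{sl}_2$, and let $W^1,\dots,W^n$ be simple ordinary $L_k(\mathfrak{sl}_2)$-modules. The sheaf $\VV_g(L_k(\mathfrak{sl}_2);W^\bullet)$ is a vector bundle of finite rank on $\MM^\circ_{g,n}$.
\end{thm}

Consequently, for admissible $k$ with denominator $2$, the sheaf $\VV_g(L_k(\mathfrak{sl}_2))$ is a vector bundle if and only if $g\leq 2$. For $g=3$, the largest open set on which it is a vector bundle is the non-hyperelliptic locus $\MM_3^\circ$.

\smallskip

Several ingredients come from earlier work. The blocks $\phi_\eta$ are the free field functionals attached to an isotropic space of outgoing states. This construction goes back to \cite{Wi,BFM}; see \cite{Ta} for its Heisenberg version on abelian varieties. That $\beta\gamma$ correlation functions acquire poles where a theta function vanishes is familiar in string theory from Verlinde--Verlinde \cite{VV}. For Theorem~\ref{thm:failure}, we turn these poles into an obstruction to finite generation, and show that they survive in a tensor product with an integrable module. For Theorem~\ref{thm:basis}, the main point is that there are no further blocks. We deduce this from the theorem of Hironaka--Matsumura on formal functions \cite{HM}, with no finiteness assumption on the coinvariants. The control of coinvariants by nilpotent Higgs fields, used for Theorem~\ref{thm:petri}, is due to Feigin--Malikov \cite{FM}, following the singular support method of \cite{BFM}. Here it is combined with invariant theory at the trivial bundle.

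\smallskip

We do not classify the admissible levels at which one obtains vector bundles in every genus. It would be interesting to know whether only the integral levels do. Already for $\mathfrak{sl}_2$, the present argument does not reach denominators larger than $2$.

\smallskip

The paper is organized as follows. In \S\ref{sec:back} we collect the facts needed on coinvariants and theta characteristics. The blocks $\phi_\eta$ are constructed in \S\ref{sec:fock}, and Theorem~\ref{thm:failure} is proven in \S\ref{sec:failure}. In \S\ref{sec:decomp} we decompose the correlation functions of an arbitrary block at level $-\frac12$. This is applied in \S\ref{sec:basis} to prove Theorem~\ref{thm:basis}. Theorem~\ref{thm:petri} is proven in \S\ref{sec:petri}. The ground field is $\CC$, and curves are smooth, projective, and connected.

\section{Background}\label{sec:back}

Here we fix notation and state the results to be used later.

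\subsection{Admissible levels}\label{sec:adm}
Let $\fg$ be a simple Lie algebra and $\widehat{\fg}$ its affinization. Let $V^k(\fg)$ be the vacuum module of level $k$, and $L_k(\fg)$ its simple quotient. For $\mathfrak{sl}_2$, the admissible levels are $k=-2+p/q$ with $p\geq2$ and $q\geq 1$ coprime. For $\mathfrak{sp}_{2r}$, they include $m-\frac12$ for all integers $m\geq0$ \cite{KW1}.

For admissible $k$, the associated variety of $L_k(\fg)$ lies in the nilpotent cone \cite{FM,Ar}. For $\fg=\mathfrak{sl}_2$, this says that a power of the Casimir element $\Omega\in\Sym^2\fg$ lies in the kernel of the natural surjection
\[
\Sym\fg\longrightarrow L_k(\fg)/C_2(L_k(\fg)).
\]
A simple ordinary module is generated by its lowest $L_0$-eigenspace, which is finite-dimensional and stable under $\fg[[t]]$.

\subsection{Sheaves of coinvariants}\label{sec:coinv}
Let $\mathcal{C}\to\operatorname{Spec}R$ be a family of curves with disjoint sections $P_1,\dots,P_n$, where $n\geq1$, and formal coordinates $t_i$. Let $A$ be the ring of regular functions on the complement of the sections. For $L_k(\fg)$-modules $W^i$, set $W_R:=W^1\otimes\cdots\otimes W^n\otimes R$. By the residue theorem, the Lie algebra $\fg\otimes A$ acts on $W_R$ via Laurent expansions. The module of coinvariants is
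\[
\VV_R:=W_R\,/\,(\fg\otimes A)W_R.
\]
This agrees with the definition for general VOAs \cite[Ch.~9]{FBZ}. We use the following properties \cite{FBZ,DGT1}:
\begin{enumerate}[(a)]
\item The formation of $\VV_R$ commutes with base change. For simple $W^i$, it gives the pullback of $\VV_g(L_k(\fg);W^\bullet)$ to $\operatorname{Spec}R$.
\item Adding a section labeled by $L_k(\fg)$ does not change $\VV_R$ (propagation of vacua).
\item The sheaf $\VV_g(L_k(\fg);W^\bullet)$ is a twisted $\mathscr{D}$-module. Hence it is locally free on any open set where it is coherent.
\end{enumerate}

\subsection{Correlation functions}\label{sec:corr}
Let $V=L_k(\fg)$, and let $\mathscr{V}$ be the vertex algebra bundle on a curve $C$, with its connection $d+L_{-1}\,dz$. A \textit{conformal block} of $V$ at $(C,P,t)$ is a functional $\phi\colon V\to\CC$ vanishing on $(\fg\otimes A)V$.

By propagation of vacua, $\phi$ determines a functional $\phi_x$ on $\mathscr{V}_{x_1}\otimes\cdots\otimes\mathscr{V}_{x_\ell}$ for each tuple $x$ of distinct points of $C$. These form a regular, symmetric, horizontal section of the dual of $\mathscr{V}^{\boxtimes\ell}$ off the diagonals of $C^\ell$. Its expansion at $(P,\dots,P)$, evaluated on $A_1,\dots,A_\ell\in V$, is
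\begin{equation}\label{eq:prop}
\phi\big(Y(A_1,t_1)\cdots Y(A_\ell,t_\ell)\vac\big).
\end{equation}
See \cite{Zhu} and \cite[Ch.~10]{FBZ}.

\subsection{Special curves}\label{sec:special}
A curve lies outside $\MM_g^\circ$ if and only if
\begin{equation}\label{eq:quadric}
a^2+bc=0\quad\mbox{for some linearly independent }a,b,c\in H^0(C,\omega_C).
\end{equation}
Indeed, such forms map $C$ onto a conic, and one takes for $L$ the pullback of $\OO_{\mathbb{P}^1}(1)$. Conversely, independent sections $s_1,s_2$ of $L$ and a non-zero section $s$ of $\omega_C\otimes L^{-2}$ give $(a,b,c)=(s_1s_2s,\,s_1^2s,\,-s_2^2s)$. No quadric of rank one or two contains the canonical image, so \eqref{eq:quadric} is a closed condition. It fails for a general curve by the Gieseker--Petri theorem \cite{Gi}.

A \textit{theta characteristic} is a line bundle $\eta$ with $\eta^2\cong\omega_C$. One has $h^0(\eta)=h^1(\eta)$. Theta characteristics extend over any deformation of $C$ with complete local base, and the parity of $h^0(\eta)$ is constant in families \cite{Mu}. On a curve in $\MM_g^\circ$ one has $h^0(\eta)\leq 1$, so that all even theta characteristics are ineffective.

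Every curve has at least one ineffective theta characteristic. Indeed, the squares of the theta functions with half-integral characteristics span the base-point-free system $|2\Theta|$ on the Jacobian, so they do not all vanish at the origin.

\section{Conformal blocks from theta characteristics}\label{sec:fock}

Here we realize the VOAs of Theorem~\ref{thm:failure} inside Fock modules, and assign a conformal block to each ineffective theta characteristic. In \S\S\ref{sec:fock}--\ref{sec:basis}, $U$ is a symplectic vector space of dimension $2r$ and $\fg=\mathfrak{sp}(U)$.

\subsection{Fock modules}
Let $E$ be either the even space $U$, or the odd space $U\otimes\CC^{2m}$ with the symmetric form given by the product of two symplectic forms. Consider the superalgebra generated by $E\otimes\CC((t))$ with supercommutators
\[
[u\otimes f,\,v\otimes h]=\langle u,v\rangle\Res_{t=0} fh\,dt.
\]
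Its \textit{Fock module} $\mathcal{F}(E)$ is freely generated by a vector $\vac$ annihilated by $E\otimes\CC[[t]]$. This is a vertex superalgebra generated by the fields
\[
\psi_u(t)=\sum_{n\in\mathbb{Z}}(u\otimes t^n)\,t^{-n-1},
\]
which are primary of weight $\frac12$. Normally ordered quadratic expressions give an action of $\widehat{\fg}$ such that
\begin{equation}\label{eq:comm}
[X\otimes a,\,u\otimes f]=Xu\otimes af.
\end{equation}
On $\mathcal{F}(U)$ the level is $-\frac12$, and the subspace spanned by monomials of even length is $L_{-\frac12}(\fg)$. On $\mathcal{F}(U\otimes\CC^{2m})$ the level is $m$, and $\vac$ generates the integrable module $L_m(\fg)$. See \cite{FF}.

The next statement is an instance of the results on tensor products of Kac--Wakimoto \cite{KW2}. We recall the argument.

\begin{lemma}\label{lem:diag}
The $\widehat{\fg}$-submodule of $L_{-\frac12}(\fg)\otimes L_m(\fg)$ generated by $\vac\otimes\vac$ is $L_{m-\frac12}(\fg)$.
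\end{lemma}

\begin{proof}
Let $\lambda=-\frac12\Lambda_0$, let $W_\lambda$ be its integral Weyl group, and let $D$ be the Weyl denominator. Consider weights $\mu$ of level $m-\frac12$ differing from $\lambda$ by an integral weight. Such a $\mu$ is admissible when $\mu+\rho$ is regular dominant for $W_\lambda$. For these $\mu$, and for $\mu=\lambda$, \cite[Thm~1]{KW1} gives
\[
D\operatorname{ch}L(\mu)=\sum_{w\in W_\lambda}\operatorname{sgn}(w)\,e^{w(\mu+\rho)}.
\]
The character of $L_m(\fg)$ is $W_\lambda$-invariant. Hence $D$ times the character of the tensor product is anti-invariant. Its exponents have positive level, so it is a locally finite combination of the above alternating sums. Therefore all irreducible subquotients of the tensor product have admissible highest weight.

By \cite{KK}, the highest weights of the irreducible subquotients of the module generated by $\vac\otimes\vac$ lie in a single $\rho$-shifted orbit of $W_\lambda$. This orbit contains only one admissible weight, so the module is simple.
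\end{proof}

\subsection{The space of outgoing states}\label{sec:out}
Let $R$ be a field or a discrete valuation ring containing $\CC$, and $(\mathcal{C},P,t)$ a family of curves over $R$ with a section and a formal coordinate. Let $\eta$ be a theta characteristic on $\mathcal{C}$ which is ineffective on each fiber and has a formal generator $\sqrt{dt}$ along $P$. Laurent expansion identifies $H^0(\mathcal{C}\setminus P,\eta)$ with a submodule $\Gamma_\eta\subset R((t))$. Since $\eta$ has no cohomology, one has
\begin{equation}\label{eq:split}
R((t))=\Gamma_\eta\oplus R[[t]].
\end{equation}
Thus $\Gamma_\eta$ has a basis
\begin{equation}\label{eq:sj}
s_j=t^{-j-1}+\sum_{i\geq0}a_{ij}t^i,\qquad j\geq0.
\end{equation}
By the residue theorem, $\Res fh\,dt=0$ for $f,h\in\Gamma_\eta$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[(i)]
\item There is a unique $R$-linear map $\phi_\eta\colon\mathcal{F}(E)\otimes R\to R$ with $\phi_\eta(\vac)=1$ which vanishes on the image of each operator in $E\otimes\Gamma_\eta$.
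\item The map $\phi_\eta$ vanishes on the image of each operator in $\fg\otimes A$.
\item For $u,v\in E$ and $j\geq 0$, one has
\[
\phi_\eta\big(\psi_u(t)\,(v\otimes t^{-j-1})\vac\big)=\langle u,v\rangle\,s_j(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in $E\otimes\Gamma_\eta$ supercommute. By \eqref{eq:split} and the filtration by length of monomials, $\mathcal{F}(E)\otimes R$ is free on $\vac$ over the supersymmetric algebra of $E\otimes\Gamma_\eta$. This gives (i).

Let $\xi\in\fg\otimes A$. By \eqref{eq:comm}, the bracket with $\xi$ preserves $E\otimes\Gamma_\eta$. Hence (i) gives $\phi_\eta\circ\xi=c(\xi)\phi_\eta$ for some $c(\xi)\in R$. The map $c$ is a character of the perfect Lie algebra $\fg\otimes A$, and thus vanishes. This gives (ii).

For (iii), both sides have principal part $\langle u,v\rangle t^{-j-1}$, and both are orthogonal to $\Gamma_\eta$ for the residue pairing. Their difference is a power series orthogonal to all $s_i$, hence is zero.
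\end{proof}

For $R=\CC$ and $E=U$, the restriction of $\phi_\eta$ to $L_{-\frac12}(\fg)$ is the conformal block appearing in Theorem~\ref{thm:basis}.

\section{Coinvariants along the theta-null divisor}\label{sec:failure}

Here we let $\eta$ acquire sections, and show that the values of $\phi_\eta$ then have poles of unbounded order. We end with the proof of Theorem~\ref{thm:failure}.

\subsection{A one-parameter family}\label{sec:family}
Let $C$ be a curve with an even theta characteristic $\eta$ such that $h^0(\eta)>0$. Set $R=\CC[[\epsilon]]$ and $K=\CC((\epsilon))$. Choose a family $(\mathcal{C},P,t)$ over $R$ with special fiber $C$ and generic fiber in $\MM_g^\circ$. By \S\ref{sec:special}, $\eta$ extends to $\mathcal{C}$ and is ineffective on the generic fiber. A generator $\sqrt{dt}$ exists by Hensel's lemma. Lemma~\ref{lem:gauss} applied over $K$ yields
\[
\phi_\eta\colon\mathcal{F}(U)\otimes K\longrightarrow K.
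\]

\begin{lemma}\label{lem:unbounded}
There is no integer $d$ such that $\phi_\eta\big(L_{-\frac12}(\fg)\big)\subseteq\epsilon^{-d}R$.
\end{lemma}

\begin{proof}
First we show that some coefficient $a_{ij}\in K$ in \eqref{eq:sj} is not in $R$. Suppose otherwise. For given $j$, let $e\geq0$ be minimal such that $\epsilon^es_j$ extends to a section of $\eta$ on $\mathcal{C}\setminus P$. If $e>0$, the restriction of this section to $C\setminus P$ has zero Laurent expansion, hence vanishes. The section is then divisible by $\epsilon$, against minimality. So $e=0$ for all $j$. It follows that every principal part at $P$ is realized by a section of $\eta$ on $C\setminus P$. This says $H^1(C,\eta)=0$, a contradiction.

By Lemma~\ref{lem:gauss}(iii),
\[
\phi_\eta\big((u\otimes t^{-i-1})(v\otimes t^{-j-1})\vac\big)=\langle u,v\rangle\,a_{ij}.
\]
By polarization, there exists $x\in U\otimes t^{-1}\CC[t^{-1}]$ with $b:=\phi_\eta(x^2\vac)\notin R$. Write $x=f+y$ with $f\in U\otimes\Gamma_\eta$ and $y\in U\otimes K[[t]]$. Then
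\[
\phi_\eta(x^{N}\vac)=\phi_\eta(yx^{N-1}\vac)=(N-1)\,[y,x]\,\phi_\eta(x^{N-2}\vac).
\]
The case $N=2$ gives $[y,x]=b$. Hence $\phi_\eta(x^{2\ell}\vac)=(2\ell-1)!!\,b^\ell$, and these values have poles of unbounded order.
\end{proof}

\subsection{Raising the level}
We conclude with:

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Suppose the sheaf is of finite type near a point $[C]$ of the theta-null divisor. For the family of \S\ref{sec:family}, the module of coinvariants $\VV_R$ of $L_{m-\frac12}(\fg)$ is then finitely generated over $R$.

Choose an ineffective theta characteristic on $C$. Its extension to $\mathcal{C}$ is ineffective on both fibers. Lemma~\ref{lem:gauss} over $R$, with $E=U\otimes\CC^{2m}$, gives a $(\fg\otimes A)$-invariant map
\[
\chi\colon L_m(\fg)\otimes R\longrightarrow R,\qquad\chi(\vac)=1.
\]
By Lemma~\ref{lem:diag}, $\phi_\eta\otimes\chi$ restricts to an invariant $R$-linear map $L_{m-\frac12}(\fg)\otimes R\to K$. This factors through $\VV_R$, so its image lies in $\epsilon^{-d}R$ for some $d$.

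Let $\mathcal{U}$ be the enveloping algebra of $\fg\otimes t^{-1}\CC[t^{-1}]$, graded by weight. For homogeneous $y\in\mathcal{U}$, the coproduct of $y$ is $y\otimes1+\sum_iy_i'\otimes y_i''$, with each $y_i'$ of smaller weight than $y$. Thus
\[
\phi_\eta(y\vac)=(\phi_\eta\otimes\chi)\big(y(\vac\otimes\vac)\big)-\sum_i\phi_\eta(y_i'\vac)\,\chi(y_i''\vac).
\]
As $\chi$ takes values in $R$, induction on the weight gives $\phi_\eta(y\vac)\in\epsilon^{-d}R$ for all $y$. Since $\mathcal{U}\vac=L_{-\frac12}(\fg)$, this contradicts Lemma~\ref{lem:unbounded}.
\end{proof}

\section{Decomposition of correlation functions}\label{sec:decomp}

Fix $(C,P,t)$, with $t$ a rational function on $C$, and an arbitrary conformal block $\phi$ of $V=L_{-\frac12}(\fg)$. Here we show that the correlation functions of the fields $\psi_u$, which are a priori only formal, are sums of global sections indexed by theta characteristics.

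\subsection{The statement}
For even $N\geq0$, define
\[
\Phi_N\in(U^*)^{\otimes N}\otimes\prod_{i<j}(t_i-t_j)^{-1}\,\CC[[t_1,\dots,t_N]]
\]
as the element whose value on $u_1,\dots,u_N$ expands to
\[
\phi\big(\psi_{u_1}(t_1)\cdots\psi_{u_N}(t_N)\vac\big).
\]
By Wick's formula, $\Phi_N$ is well defined, is symmetric in the pairs $(u_i,t_i)$, and satisfies
\begin{equation}\label{eq:res}
\Res_{t_1=t_2}\Phi_N=\langle\,,\rangle\otimes\Phi_{N-2}.
\end{equation}
The $\Phi_N$ determine $\phi$. Let $\Delta\subset C^N$ be the union of the diagonals. Rational sections of $\eta^{\boxtimes N}$ will be expanded at $(P,\dots,P)$ using $\sqrt{dt}$ in each factor.

\begin{theorem}\label{thm:decomp}
For even $N\geq2$, there are unique sections
\[
\Phi_{N,\eta}\in(U^*)^{\otimes N}\otimes H^0\big(C^N,\eta^{\boxtimes N}(\Delta)\big),
\]
indexed by all theta characteristics $\eta$ on $C$, such that $\Phi_N=\sum_\eta\Phi_{N,\eta}$. They are symmetric, and for $N\geq4$ they satisfy
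\begin{equation}\label{eq:reseta}
\Res_{x_1=x_2}\Phi_{N,\eta}=\langle\,,\rangle\otimes\Phi_{N-2,\eta}.
\end{equation}
\end{theorem}

\subsection{Two lemmas}
The first lemma will give uniqueness, and the second existence.

\begin{lemma}\label{lem:indep}
Let $a\geq0$ and $b\geq1$. For each theta characteristic $\eta$, let $\sigma_\eta$ be a rational section of $\OO^{\boxtimes a}\boxtimes\eta^{\boxtimes b}$ on $C^{a+b}$. If the expansions of the $\sigma_\eta$ sum to zero, then each $\sigma_\eta$ is zero.
\end{lemma}

\begin{proof}
Choose a non-zero rational section of $\eta$, and write its square as $f_\eta\,dt$. Since $\frac12\operatorname{div}(f_\eta\,dt)$ has class $\eta$, the functions $f_\eta$ are pairwise distinct modulo squares in $\CC(C)$. Hence the products $F_\eta=\prod_{i>a}f_\eta(x_i)$ are pairwise distinct modulo squares in $\CC(C^{a+b})$. By Kummer theory, their square roots are linearly independent over this field. The expansion of $\sigma_\eta$ is a rational function times $\sqrt{F_\eta}$, hence the statement.
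\end{proof}

We use the following theorem \cite[Thm~3.3]{HM}: over an algebraically closed field, every formal-rational function along a connected closed subset of positive dimension of a projective space is a rational function.

\begin{lemma}\label{lem:formal}
Let $X\to T$ be a projective bundle over a smooth irreducible variety. Let $Y\subset X$ be a closed subvariety, smooth over $T$ with connected fibers of positive dimension. For a vector bundle $\EE$ on $X$, every section $\widehat\sigma$ of the completion of $\EE$ along $Y$ extends to a section on $X$.
\end{lemma}

\begin{proof}
Restrict to the geometric generic fiber of $X\to T$, and write $\widehat\sigma$ in a rational frame of $\EE$. By the theorem just quoted, its coefficients are rational functions. They are determined by their formal germs, hence are Galois invariant. So they define a rational section $\sigma$ of $\EE$ on $X$, which agrees with $\widehat\sigma$ in the completion at the generic point of $Y$.

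Near a point $y\in Y$, write $\sigma=e/f$ with $e$ and $f$ regular. As $X$ and $Y$ are smooth and $Y$ is irreducible, the identity $e=f\widehat\sigma$ holds also in the completion at $y$. Faithful flatness of completion gives $e\in f\EE_y$. Thus the polar divisor of $\sigma$ is disjoint from $Y$. However, every prime divisor of $X$ contains a hypersurface of some fiber, and so meets $Y$. Hence $\sigma$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decomp}}
Uniqueness and symmetry follow from Lemma~\ref{lem:indep}. For existence, assume first $N=2\ell$ with $\ell\geq2g+1$.

Let $q\colon C^N\to C_N$ be the map to the symmetric product. Fix a theta characteristic $\eta_0$. As $q$ is finite and flat,
\[
\EE:=\Big(q_*\big((U^*)^{\otimes N}\otimes\eta_0^{\boxtimes N}(\Delta)\big)\Big)^{S_N}
\]
is a vector bundle on $C_N$. The map $D\mapsto2D$ embeds $C_\ell$ as a smooth closed subvariety $Y\subset C_N$. Let $Z\subset Y$ be the locus where $D$ is not reduced. This is an irreducible divisor of $Y$ containing the point $o=NP$. The series $\Phi_N$ is an element of the completed stalk of $\EE$ at $o$.

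\smallskip
\noindent\textit{Step 1: a formal section along $Y\setminus Z$.}
For $x\in C$ and a formal coordinate $z$ at $x$, consider
\[
B_x(u,v):=\psi_u(z')\,\psi_v(z'')\vac\;\sqrt{dz'}\sqrt{dz''}.
\]
This is a formal germ at $(x,x)$ of a section of $(\eta_0\boxtimes\eta_0)(\Delta)$, with coefficients in $\mathscr{V}_x$. It is independent of $z$, since the fields $\psi_u$ are primary of weight $\frac12$. It is symmetric in $(u,z')$ and $(v,z'')$, and satisfies
\begin{equation}\label{eq:transl}
L_{-1}B_x=(\partial_{z'}+\partial_{z''})B_x.
\end{equation}
For distinct points $x_1,\dots,x_\ell$, apply the functional $\phi_x$ of \S\ref{sec:corr} to $B_{x_1}\otimes\cdots\otimes B_{x_\ell}$. The result is a formal germ at $(x_1,x_1,\dots,x_\ell,x_\ell)\in C^N$ depending regularly on $x$. By \eqref{eq:transl} and the horizontality of $\phi_x$, these germs are the Taylor expansions of a single section of $(U^*)^{\otimes N}\otimes\eta_0^{\boxtimes N}(\Delta)$ on the formal neighborhood of the locus of such points.

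This section is invariant under the stabilizer $S_2\wr S_\ell$ of that locus, and $q^{-1}(Y\setminus Z)$ is the disjoint union of the $S_N$-translates of that locus. We thus obtain a section $\widehat\sigma$ of the completion of $\EE$ along $Y\setminus Z$. By \eqref{eq:prop} and the identity
\[
Y\big(\psi_u(w)\psi_v(0)\vac,\,z\big)=\psi_u(z+w)\,\psi_v(z),
\]
expanded in powers of $w$, the expansion of $\widehat\sigma$ at $o$ is $\Phi_N$.

\smallskip
\noindent\textit{Step 2: extension across $Z$.}
Let $\mathscr{I}$ be the ideal of $Y$, let $\EE_n=\EE/\mathscr{I}^n\EE$, and let $j\colon Y\setminus Z\to Y$ be the inclusion. The sheaf $j_*j^*\EE_n/\EE_n$ is an iterated extension of sheaves $\mathscr{G}(*Z)/\mathscr{G}$, with $\mathscr{G}$ a vector bundle on $Y$. As $Z$ is irreducible, each non-zero global section of $j_*j^*\EE_n/\EE_n$ has support equal to $Z$.

The section defined by $\widehat\sigma$ vanishes after completion at $o$, since $\Phi_N$ is regular there. By faithful flatness, $o$ is not in its support, so this section is zero. As this holds for all $n$, the section $\widehat\sigma$ extends to the completion of $\EE$ along all of $Y$.

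\smallskip
\noindent\textit{Step 3: algebraization.}
Consider
\[
X:=\big\{(D,L)\in C_N\times\Pic^\ell(C)\;:\;L^2\cong\OO(D)\big\}.
\]
The projection $\pi\colon X\to C_N$ is the \'etale cover pulled back from the squaring map $\Pic^\ell(C)\to\Pic^N(C)$. The map $D\mapsto(2D,\OO(D))$ lifts $Y$ to $X$, and $\pi$ identifies the two formal neighborhoods. Moreover, $X\to\Pic^\ell(C)$ is a projective bundle with fibers $|L^2|$, and $Y$ is smooth over $\Pic^\ell(C)$ with fibers $|L|\cong\mathbb{P}^{\ell-g}$. By Lemma~\ref{lem:formal}, $\widehat\sigma$ extends to a section of $\pi^*\EE$ on $X$.

The eigenspace decomposition for the Galois group of $\pi$ reads $\pi_*\OO_X=\bigoplus_\alpha\alpha_N$. Here $\alpha$ runs over the line bundles on $C$ with $\alpha^2\cong\OO$, and $q^*\alpha_N\cong\alpha^{\boxtimes N}$, compatibly with the trivializations of the squares. Hence our section is a sum of sections of the bundles $\EE\otimes\alpha_N$. Each of these gives a section of $(U^*)^{\otimes N}\otimes(\eta_0\otimes\alpha)^{\boxtimes N}(\Delta)$ on $C^N$. Expanding at $o$ yields the required decomposition of $\Phi_N$.

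\smallskip
\noindent\textit{Step 4: descending induction.}
Suppose the decomposition exists for some $N\geq4$. The residue $\rho_\eta$ of $\Phi_{N,\eta}$ along $x_1=x_2$ is a $(U^*)^{\otimes N}$-valued rational section of $\OO\boxtimes\eta^{\boxtimes(N-2)}$ in the variables $x_2,\dots,x_N$. By \eqref{eq:res},
\[
\sum_\eta\rho_\eta=\langle\,,\rangle\otimes\Phi_{N-2}.
\]
Apply Lemma~\ref{lem:indep} to the derivative of this identity in $t_2$, and to its image modulo $\langle\,,\rangle\otimes(U^*)^{\otimes(N-2)}$. It follows that each $\rho_\eta$ is independent of $x_2$ and has the form $\langle\,,\rangle\otimes\Phi_{N-2,\eta}$. Fixing a general $x_2$ shows that $\Phi_{N-2,\eta}$ has at most simple poles, all along $\Delta$. This gives the decomposition for $N-2$, together with \eqref{eq:reseta}. \qed

\section{Conformal blocks at level $-\frac12$}\label{sec:basis}

Here we determine the summands in Theorem~\ref{thm:decomp} and prove Theorem~\ref{thm:basis}.

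\begin{lemma}\label{lem:effective}
If $H^0(C,\eta)\neq0$, then $\Phi_{n,\eta}=0$ for all even $n\geq2$.
\end{lemma}

\begin{proof}
Choose non-zero $s\in H^0(C,\eta)$ and $u\in U$. For $y=(v,x)\in U\times C$, set $\tau(y)=\langle u,v\rangle s(x)$. For general $y_0,\dots,y_n$, the expression
\[
s(x)\,\Phi_{n+2,\eta}\big((u,x),y_0,\dots,y_n\big)
\]
is a rational one-form in $x$. The residue theorem and \eqref{eq:reseta} give
\[
\sum_{j=0}^n\tau(y_j)\,\Phi_{n,\eta}(y_0,\dots,\widehat{y_j},\dots,y_n)=0.
\]
Now fix a set $\Sigma$ of $2n+1$ general points of $U\times C$. For an $n$-element subset $I\subset\Sigma$, consider the number
\[
f(I)=\Phi_{n,\eta}(I)\Big/\prod_{y\in I}\tau(y).
\]
The above relation says that $\sum_{I\subset J}f(I)=0$ for each $(n+1)$-element subset $J\subset\Sigma$. The incidence matrix between the $n$-element and the $(n+1)$-element subsets of $\Sigma$ is invertible \cite{Go}. Hence $f=0$, and $\Phi_{n,\eta}$ vanishes at a general point.
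\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By Lemma~\ref{lem:gauss}(iii) with $j=0$, a linear relation among the $\phi_\eta$ gives the same relation among the expansions of non-zero rational sections of the various $\eta$. Hence the $\phi_\eta$ are linearly independent by Lemma~\ref{lem:indep}.

It remains to bound the dimension. Let $\phi$ be a conformal block. The residue of $\Phi_{2,\eta}$ along the diagonal is a regular function on $C$ with values in $U^*\otimes U^*$, hence is a constant $b_\eta$. Taking the residues of $\Phi_{4,\eta}$ along $x_1=x_2$ and $x_3=x_4$ in the two possible orders gives
\[
\langle\,,\rangle\otimes b_\eta=b_\eta\otimes\langle\,,\rangle.
\]
Thus $b_\eta=c_\eta(\phi)\langle\,,\rangle$ for a scalar $c_\eta(\phi)$, which depends linearly on $\phi$.

Suppose $c_\eta(\phi)=0$ for all ineffective $\eta$. For such an $\eta$, the section $\Phi_{2,\eta}$ has no poles, and so vanishes since $H^0(C,\eta)=0$. By \eqref{eq:reseta}, symmetry, and induction, the same holds for all $\Phi_{N,\eta}$. Together with Lemma~\ref{lem:effective}, this gives $\Phi_N=0$ for $N\geq2$, and then $\Phi_0=0$ by \eqref{eq:res}. Hence $\phi=0$. The dimension is therefore at most the number of ineffective theta characteristics.
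\end{proof}

\section{Vector bundles of coinvariants for $\mathfrak{sl}_2$}\label{sec:petri}

Here $\fg=\mathfrak{sl}_2$, $G=\mathrm{SL}_2$, and $k$ is an arbitrary admissible level. We bound the associated graded of the coinvariants and prove Theorem~\ref{thm:petri}.

\subsection{The graded vacuum module}
Filter $L_k(\fg)$ by the length of monomials in $\fg\otimes t^{-1}\CC[t^{-1}]$. Then
\[
\gr L_k(\fg)=\Sym\big(\fg\otimes t^{-1}\CC[t^{-1}]\big)/I
\]
for an ideal $I$. Using the residue and the invariant form, regard this symmetric algebra as the ring of polynomial functions on $\fg[[t]]\,dt$.

\begin{lemma}\label{lem:arcs}
If $\varphi(t)\,dt$ is a zero of $I$, then $\det\varphi(t)=0$.
\end{lemma}

\begin{proof}
By \S\ref{sec:adm}, for some $e$ the maximal ideal of $V^k(\fg)$ contains a vector of weight $2e$ congruent to $\Omega^e$ modulo $C_2(V^k(\fg))$. Vectors of weight $2e$ in $C_2(V^k(\fg))$ are combinations of monomials of length less than $2e$. Hence $I$ contains $\Omega^e\in\Sym(\fg\otimes t^{-1})$, which up to a scalar is the function $\det\varphi(0)^e$. The ideal $I$ is stable under the derivation induced by $L_{-1}$. So it contains all Taylor coefficients of $\det\varphi(t)^e$.
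\end{proof}

\subsection{Nilpotent Higgs fields}
The hypothesis on the curve enters through the next statement.

\begin{lemma}\label{lem:higgs}
Let $C$ be in $\MM_g^\circ$, and let $\varphi\in\fg\otimes H^0(C,\omega_C)$ satisfy $\det\varphi=0$. Then the closure of the $G$-orbit of $\varphi$ contains $0$.
\end{lemma}

\begin{proof}
We may assume $\varphi=\left(\begin{smallmatrix}a&b\\ c&-a\end{smallmatrix}\right)\neq0$. One has $a^2+bc=0$, so $a,b,c$ are linearly dependent by \S\ref{sec:special}. Thus the map $C\to\mathbb{P}(\fg)$ defined by $\varphi$ has image in the intersection of a smooth conic with a line, and is constant. Hence $\varphi=X\otimes\omega$ for a nilpotent $X\in\fg$ and a one-form $\omega$. The statement follows.
\end{proof}

\subsection{Coherence}
We conclude with:

\begin{proof}[Proof of Theorem \ref{thm:petri}]
By \S\ref{sec:coinv}(c), it is enough to prove coherence, and this can be checked \'etale locally. So consider a family of curves in $\MM^\circ_{g,n}$ over a finitely generated $\CC$-algebra $R$, with formal coordinates and with $H^1(\mathcal{C},\OO)$ free. By \S\ref{sec:coinv}(b), we may add a section $P_0$ labeled by $W^0=L_k(\fg)$. Set
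\[
\mathfrak{l}_-=\bigoplus_{i=0}^n\fg\otimes t_i^{-1}R[t_i^{-1}],\qquad\mathfrak{l}_+=\bigoplus_{i=0}^n\fg\otimes R[[t_i]].
\]
Let $F_0\subset W_R$ be the $R$-span of the tensor product of the lowest $L_0$-eigenspaces, and let $F_{p+1}=F_p+\mathfrak{l}_-F_p$. This filtration is exhaustive, and $\mathfrak{l}_+$ preserves each $F_p$. Thus $\gr W_R$ is a finitely generated module over $\Sym_R\mathfrak{l}_-$, and an element of $\fg\otimes A$ acts on it in degree one through its principal part. Let $M$ be the quotient of $\gr W_R$ by the images of all these principal parts.

The quotient of $\bigoplus_it_i^{-1}R[t_i^{-1}]$ by the principal parts of $A$ is $H^1(\mathcal{C},\OO)$. Hence $M$ is a finitely generated $G$-equivariant module over
\[
B:=\Sym_R\big(\fg\otimes H^1(\mathcal{C},\OO)\big).
\]
Since $\fg\subset\fg\otimes A$, the associated graded of $\VV_R$ is a quotient of $M/\fg M\cong M^G$. It thus suffices to show that $M^G$ is finitely generated over $R$.

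By Serre duality, a closed point of $\operatorname{Spec}B$ consists of a curve $C$ of the family and an element $\varphi\in\fg\otimes H^0(C,\omega_C)$. The ideal $I$, in the variables at $P_0$, annihilates $M$. By Lemma~\ref{lem:arcs}, at each closed point of the support of $M$ the quadratic differential $\det\varphi$ has zero expansion at $P_0$, and so vanishes. By Lemma~\ref{lem:higgs}, every homogeneous element of $B^G$ of positive degree vanishes on the support of $M$. Hence it acts nilpotently on $M$.

By Hilbert's theorem, $B^G$ is a finitely generated graded $R$-algebra, and $M^G$ is a finitely generated $B^G$-module. As the generators of positive degree act nilpotently, $M^G$ is finitely generated over $R$.
\end{proof}

\begin{thebibliography}{DGT24}

\bibitem[AL26]{AL} V.~Alekseev and J.~Liu, \textit{Vector bundles of coinvariants for admissible affine vertex operator algebras}, arXiv:2609.09154.

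\bibitem[Ara15]{Ar} T.~Arakawa, \textit{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.

\bibitem[AK18]{AK} T.~Arakawa and K.~Kawasetsu, \textit{Quasi-lisse vertex algebras and modular linear differential equations}, in Lie groups, geometry, and representation theory, Progr. Math. 326, Birkh\"auser, 2018, 41--57.

\bibitem[BFM91]{BFM} A.~Beilinson, B.~Feigin, and B.~Mazur, \textit{Notes on conformal field theory}, unpublished manuscript, 1991.

\bibitem[DG23]{DG} C.~Damiolini and A.~Gibney, \textit{On global generation of vector bundles on the moduli space of curves from representations of vertex operator algebras}, Algebr. Geom. 10 (2023), 298--326.

\bibitem[DGT21]{DGT1} C.~Damiolini, A.~Gibney, and N.~Tarasca, \textit{Conformal blocks from vertex algebras and their connections on $\overline{\mathcal{M}}_{g,n}$}, Geom. Topol. 25 (2021), 2235--2286.

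\bibitem[DGT24]{DGT2} C.~Damiolini, A.~Gibney, and N.~Tarasca, \textit{On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 57 (2024), 241--292.

\bibitem[FM97]{FM} B.~Feigin and F.~Malikov, \textit{Modular functor and representation theory of $\widehat{\mathfrak{sl}}_2$ at a rational level}, in Operads: Proceedings of Renaissance Conferences, Contemp. Math. 202, Amer. Math. Soc., 1997, 357--405.

\bibitem[FF85]{FF} A.~Feingold and I.~Frenkel, \textit{Classical affine algebras}, Adv. Math. 56 (1985), 117--172.

\bibitem[FBZ04]{FBZ} E.~Frenkel and D.~Ben-Zvi, \textit{Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys Monogr. 88, Amer. Math. Soc., 2004.

\bibitem[Gie82]{Gi} D.~Gieseker, \textit{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem[Got66]{Go} D.~H.~Gottlieb, \textit{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

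\bibitem[HM68]{HM} H.~Hironaka and H.~Matsumura, \textit{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968), 52--82.

\bibitem[KK79]{KK} V.~Kac and D.~Kazhdan, \textit{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979), 97--108.

\bibitem[KW88]{KW1} V.~Kac and M.~Wakimoto, \textit{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Natl. Acad. Sci. USA 85 (1988), 4956--4960.

\bibitem[KW90]{KW2} V.~Kac and M.~Wakimoto, \textit{Branching functions for winding subalgebras and tensor products}, Acta Appl. Math. 21 (1990), 3--39.

\bibitem[Mum71]{Mu} D.~Mumford, \textit{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 4 (1971), 181--192.

\bibitem[SYZ26]{SYZ} P.~Shan, W.~Yan, and Y.~Zhu, \textit{Elliptic coinvariants of quasi-lisse vertex operator algebras}, arXiv:2611.36266.

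\bibitem[Tar26]{Ta} N.~Tarasca, \textit{Heisenberg vertex algebras and abelian varieties}, arXiv:2604.00103.

\bibitem[TUY89]{TUY} A.~Tsuchiya, K.~Ueno, and Y.~Yamada, \textit{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[VV87]{VV} E.~Verlinde and H.~Verlinde, \textit{Multiloop calculations in covariant superstring theory}, Phys. Lett. B 192 (1987), 95--102.

\bibitem[Wit88]{Wi} E.~Witten, \textit{Quantum field theory, Grassmannians, and algebraic curves}, Comm. Math. Phys. 113 (1988), 529--600.

\bibitem[Zhu94]{Zhu} Y.~Zhu, \textit{Global vertex operators on Riemann surfaces}, Comm. Math. Phys. 165 (1994), 485--531.

\end{thebibliography}

\end{document}
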